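\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newenvironment{proof}{\par\noindent{\bf Proof}\ }{\hfill$\Box$\par\medskip}
\newenvironment{remark}{\par\noindent{\bf Remark.}\ }{\hfill$\Box$\par\medskip}

\newcommand{\la}{\lambda}
\newcommand{\eqb}{\simeq_\beta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}
\newcommand{\quo}[1]{\ulcorner #1\urcorner}
\newcommand{\sk}{\mathrm{sk}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\node}{\mathrm{node}}
\newcommand{\Dec}{\mathit{Dec}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\Ab}{\mathbf{A}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sP}{\mathsf{P}}

\begin{document}

\begin{center}
{\LARGE\bf Storage Operators and Quotation:\\[2mm] a Proof of Tronci's Conjecture}\\[1cm]
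\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A storage operator for a set $D$ of closed $\la$-terms forces, under call-by-name, the evaluation of an element of $D$ before a function receives it. J.-L. Krivine introduced these operators in 1990.

In this paper we determine which sets have one. A set $D$ has a storage operator if and only if a single $\la$-term computes, from each element of $D$, the G\"odel number of a $\beta$-equivalent term. In particular, every numeral system of the pure $\la$-calculus which has a storage operator is adequate. This was conjectured by E. Tronci, and it is known to be false in system $F$.

We also compare storage with control. The abort operator can be removed from any storage operator, but there is a set of pure normal terms which can be stored with Krivine's operator $C$ and not without it.
\end{abstract}

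\section{Introduction}

Under call-by-name, a function evaluates its argument again each time it needs it. The storage operators of J.-L. Krivine (see \cite{K90}) remove this defect without leaving the pure $\la$-calculus. A storage operator for a set $D$ of closed terms is a closed term $T$ with the following behaviour. If $\theta$ is $\beta$-equivalent to an element $d$ of $D$, the head reduction of $T\,\theta\,f$ ends with $f\,\tau$, where $\tau$ is $\beta$-equivalent to $d$ and, up to a substitution, does not depend on $\theta$.

Such operators are known for the Church integers and the usual data types (see \cite{K90} and \cite{Nsurvey}), for finite sets of normal terms with distinct $\beta\eta$-normal forms (see \cite{DN}), and for adequate numeral systems (see \cite{Ntronci}). In each case a $\la$-term can find out which element of $D$ it has been given. The definition does not ask for this, since $T$ only has to hand the datum over. Two questions arise:
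\begin{itemize}
\item Which sets of terms have a storage operator?
\item Is it possible to store data that cannot be read?
\end{itemize}

E. Tronci conjectured a negative answer to the second question for numeral systems: if a numeral system has a storage operator, then it is adequate, that is, it represents all recursive functions. K. Nour showed in 1997 that this is false when the terms are required to be typable in system $F$, and left the conjecture open for the pure $\la$-calculus (see \cite{Ntronci}). To our knowledge it has remained open. On the side of reading, R. Statman and H. Barendregt gave several equivalent forms of B\"ohm's theorem for infinite recursively enumerable sets (see \cite{SB}), and A. Polonsky and R. Statman proved that it holds for the closed terms of a given intersection type (see \cite{PS}).\\

Storage operators also have a place in classical logic. Krivine used them to find the value of a classical integer in the $\la$-calculus with a control operator $C$ (see \cite{K94}). Nour's mixed logic (see \cite{Nmixed}) then separated storage from control by types, and described the control operators of types $\forall X_C\{\perp\to X_C\}$ and $\forall X_C\{\neg\neg X_C\to X_C\}$. If we forget the types, a third question remains:
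\begin{itemize}
\item Can more sets be stored with control operators than without them?
\end{itemize}

In this paper we answer the three questions. We prove that an arbitrary set $D$ of closed terms has a storage operator if and only if it has a \emph{quotation operator}, that is, a term which computes from each element of $D$ the G\"odel number of a $\beta$-equivalent term (Theorem \ref{main}). It is even enough that the work left to the function $f$ be bounded independently of $\theta$. So call-by-value can be simulated, in this sense, only on data which can be read completely. Tronci's conjecture follows (Corollary \ref{tronci}). We then show that the abort operator, of type $\forall X_C\{\perp\to X_C\}$, does not enlarge the class of storable sets (Theorem \ref{abort}), and that $C$ does (Theorem \ref{control}).\\

The B\"ohm-out technique (see \cite{Bohm} and \cite{Bar}) needs a bound on the numbers of abstractions and arguments in the terms, and we have no such bound. A natural attempt is to let each piece of $T$ travel together with its code. This fails, because $T$ does not know whether a piece that it puts on the stack will be taken back by $T$ or by the datum, and the datum expects the plain piece. We proceed in three steps.
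\begin{itemize}
\item We write the code of each piece $L$ places further down the stack, destroying the term which was there. This is harmless if no destroyed term is ever called, which is the case for large $L$.
\item To find a suitable $L$, we first write traps in the place of the codes. A trap which is called starts again with $L+1$, and abandons an unknown number of arguments.
\item Once the datum is known, we compute the number of abandoned arguments and erase them.
\end{itemize}
Sections 2 and 3 contain the definitions and the statement of the main theorem, and Sections 4 and 5 its proof. Section 6 deals with numeral systems and Section 7 with control operators.

\section{Pure $\la$-calculus}

\begin{itemize}
\item Application is written $t\,u$ and associates to the left. We write $\ov u$ for a finite, possibly empty, sequence of terms, $u^{(n)}$ for the sequence of $n$ copies of $u$, and $u^n v$ for $u(u(\dots(u\,v)))$ with $n$ copies of $u$. The size $|t|$ is the number of nodes of $t$.
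\item $\beta$-equivalence is written $\eqb$, and $\sigma(t)$ is the result of a substitution $\sigma$ on the free variables of $t$.
\item We put $I=\la x.x$, $K=\la x\la y.x$ and $\un n=\la x\la g.g^n x$. The term $\un s$ is a closed term for the successor on these integers.
\item We write $t\succ t'$ if $t'$ is obtained from $t$ by finitely many steps $(\la x.u)\,v\,\ov v\to u[v/x]\,\ov v$. This is head reduction, stopped as soon as an abstraction is reached.
\item We fix a G\"odel numbering $t\mapsto\#t$, and we write $\quo t$ for $\un{\#t}$.
\end{itemize}

\begin{lemma}\label{head} (see \cite{Bar} and \cite{K90})\\
1) If $t\succ t'$, then $\sigma(t)\,\ov u\succ\sigma(t')\,\ov u$ for all $\sigma$ and $\ov u$.\\
2) If $t\eqb x\,u_1\dots u_k$, then $t\succ x\,u'_1\dots u'_k$ with $u'_i\eqb u_i$. In particular $x$ and $k$ depend only on the $\beta$-class of $t$, and they can be computed from $t$.
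\end{lemma}

\begin{lemma}\label{kleene} (see \cite{Bar})\\
1) For each partial recursive function $\varphi$, there is a closed term $\Phi$ such that $\Phi\,\un m\eqb\un{\varphi(m)}$ whenever $\varphi(m)$ is defined.\\
2) There is a closed term $E$ such that $E\quo t\eqb t$ for every closed term $t$. Hence, for each recursive sequence $(t_n)$ of closed terms, there is a closed term $G$ such that $G\,\un n\eqb t_n$ for all $n$.
\end{lemma}

\begin{lemma}\label{church} (see \cite{K90} and \cite{Ntronci})
Let $T_N=\la n\la f.\,n\,f\,(\la x\la y.x(\un s\,y))\,\un 0$. If $\theta\eqb\un n$, then $T_N\,\theta\,f\succ f(\un s^n\un 0)$.
\end{lemma}

\section{Storage operators and quotation operators}

Let $D$ be a set of closed terms, not necessarily normal, and let $T$ and $Q$ be closed terms. The variable $f$ is always new.

\begin{itemize}
\item $T$ is a \emph{storage operator} for $D$ if, for each $d\in D$, there is a term $\tau\eqb d$ such that, for every $\theta\eqb d$, we have $T\,\theta\,f\succ f\,\sigma(\tau)$ for some substitution $\sigma$. It is \emph{proper} if $\tau$ can always be taken closed. These are the usual definitions (see \cite{Nsurvey}).
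\item $T$ is a \emph{weak storage operator} for $D$ if, for each $d\in D$, there are a closed term $e\eqb d$ and an integer $b$ with the following property. For every closed $\theta\eqb d$, we have $T\,\theta\,f\succ f\,M\,\ov u$, where $M$ reduces to $e$ in at most $b$ $\beta$-steps. Here $M$ and $\ov u$ may depend on $\theta$.
\item $Q$ is a \emph{quotation operator} for $D$ if, for each $d\in D$, there is a closed term $e\eqb d$ such that $Q\,d\eqb\quo e$.
\end{itemize}

The weak notion keeps only the purpose of storage: the cost of using the result does not depend on the cost of $\theta$. If the elements of $D$ are normal, we can compose a quotation operator with a term for the normalization of G\"odel numbers, and obtain $Q\,d\eqb\quo d$.

\begin{theo}\label{main}
For every set $D$ of closed $\la$-terms, the following are equivalent:\\
1) $D$ has a proper storage operator.\\
2) $D$ has a storage operator.\\
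3) $D$ has a weak storage operator.\\
4) $D$ has a quotation operator.\\
Moreover, the quotation operator is obtained effectively from the weak storage operator, and does not otherwise depend on $D$.
\end{theo}

Three of the implications are easy.
\begin{itemize}
\item[] -- $1\Rightarrow2$ is clear.
\item[] -- $2\Rightarrow3$. By confluence, $\tau$ and $d$ have a common reduct $e$, which is closed. If $\tau$ reduces to $e$ in $b$ steps, then so does $\sigma(\tau)$.
\item[] -- $4\Rightarrow1$. Let $T=\la\nu\la f.\,T_N\,(Q\,\nu)\,(\la m.f(E\,m))$. If $\theta\eqb d$, then $Q\,\theta\eqb\quo e$. By Lemmas \ref{head} and \ref{church}, $T\,\theta\,f\succ f\,\tau$ with $\tau=E(\un s^{\#e}\un0)$. This term is closed, independent of $\theta$, and $\beta$-equivalent to $d$.
\end{itemize}
The next two sections prove $3\Rightarrow4$.

\section{The skeleton of a stored value}

We fix a closed term $T$, and we put $T_0=T\,\nu\,f$. The bound variables of $T$ have fixed names, different from $\nu$, $f$ and from two further variables $z$ and $w$.

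We execute $T\,d\,f$ on the Krivine machine (see \cite{K07}), keeping apart what comes from $T$ and what comes from $d$. The boxes below are those of the directed $\la$-calculus of R. David and K. Nour, and Lemma \ref{skel} extends one half of their characterization of storage operators (see \cite{DN}).

\begin{itemize}
\item Let $d$ be a closed term. A \emph{closure} is the symbol $\ff$, or a pair $\langle u,\eps\rangle$ where $u$ is a subterm of $T_0$, or a pair $[u,\eps]$, called a \emph{box}, where $u$ is a subterm of $d$. The environment $\eps$ is a finite map from variables to closures, defined on the free variables of $u$.
\item A \emph{state} is written $c\star S$, where $c$ is a closure and the stack $S$ is a finite sequence of closures. In the following rules $(u,\eps)$ stands for $\langle u,\eps\rangle$ or for $[u,\eps]$, with the same brackets on both sides.
\[
\begin{array}{llcl}
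\text{(push)} & (u\,v,\eps)\star S &\to& (u,\eps)\star(v,\eps)\cdot S\\
\text{(pop)} & (\la x.u,\eps)\star c\cdot S &\to& (u,\eps[x:=c])\star S\\
\text{(var)} & (x,\eps)\star S &\to& \eps(x)\star S
\end{array}
\]
The \emph{run on $d$} starts from $\langle T_0,\{\nu:=[d,\emptyset],\ f:=\ff\}\rangle$ and the empty stack.
\item The \emph{skeleton} of a closure is the term defined by
\[
\sk(\ff)=\sk([u,\eps])=z,\qquad \sk(\langle u,\eps\rangle)=u[\sk(\eps(x))/x],
\]
where the substitution is made on all the free variables $x$ of $u$. The only possible free variable of a skeleton is $z$, so no renaming is needed.
\end{itemize}

\begin{lemma}\label{skel}
If $T$ is a weak storage operator for $\{d\}$, then the run on $d$ stops in a state $\ff\star c\cdot S$, and $\sk(c)\eqb d$.
\end{lemma}

\begin{proof}
Let $e$ and $b$ be given by the definition, and let $k=b+|e|+1$. Write $\Box t$ for $I\,I\dots I\,t$, with $k$ copies of $I$. Define $x^\circ=x$, $(\la x.u)^\circ=\la x.u^\circ$ and $(u\,v)^\circ=u^\circ(\Box v^\circ)$. The term $\theta=\Box d^\circ$ is closed and $\beta$-equivalent to $d$. So $T\,\theta\,f\succ f\,M\,\ov u$, where $M$ reduces to $e$ in at most $b$ steps.

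We give values to closures by
\[
\begin{gathered}
\val(\ff)=f,\qquad \val(\langle u,\eps\rangle)=u[\val(\eps(x))/x],\\
\val([u,\eps])=\Box\,(u^\circ[\val(\eps(x))/x]).
\end{gathered}
\]
With a state $c_0\star c_1\cdots c_h$ we associate the term $t\,\val(c_1)\dots\val(c_h)$. Here $t=\val(c_0)$, except that the outer $\Box$ is removed when $c_0$ is a box. The initial state gives $T\,\theta\,f$. A push does not change the term, a pop makes one step of $\succ$, and a var makes $0$ or $k$ steps.

A push or a var replaces the current closure by a smaller one, so an infinite run would contain infinitely many pops. Therefore the run stops. It does not stop on an abstraction with an empty stack, since the reduction of $T\,\theta\,f$ meets no abstraction. So it stops in a state $\ff\star c\cdot S$ with $\val(c)=M$.

Call a \emph{$j$-filling} of a term $\rho$ any term obtained by replacing each occurrence of $z$ either by $f$, or by a term $I\dots I\,t$ with at least $j$ copies of $I$, where $t$ has no free variable other than $f$. Thus $M$ is a $k$-filling of $\sk(c)$. The inserted terms are not abstractions, and they contain no variable bound in $\rho$. So a redex of a $j$-filling of $\rho$ is a redex of $\rho$, or lies inside an inserted term. If $j\geq2$, its contraction gives a $(j-1)$-filling of $\rho$ or of a reduct of $\rho$.

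It follows that $e$ is a $(|e|+1)$-filling of a reduct $\rho'$ of $\sk(c)$. But $e$ contains neither a free $f$ nor a subterm of size greater than $|e|$. So $z$ does not occur in $\rho'$, and $\rho'=e$.
\end{proof}

We write $\rho_d$ for this term $\sk(c)$. We shall be able to examine $\rho_d$ node by node, but an attempt to examine an occurrence of $z$ may be fatal, and we shall not know where these occurrences are. The next lemma shows that they can be avoided.

A node of a term has an \emph{address}, which is a word on $\{1,2\}$. It also has a \emph{label}, which is $@$ for an application, $\la x$ for an abstraction, and $x$ for a variable.

\begin{lemma}\label{oracle}
There is an algorithm, depending only on $T$, with the following property. Suppose that $T$ is a weak storage operator for $\{d\}$, and that the algorithm may ask for the labels of nodes of $\rho_d$. Then it never asks about an occurrence of $z$, and it returns $\#e$ for a closed term $e\eqb d$.
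\end{lemma}

\begin{proof}
The term $d'=\rho_d[I/z]$ is closed and $\beta$-equivalent to $d$, so $T$ is a weak storage operator for $\{d'\}$. The algorithm performs the run on $d'$. It represents a box by an address and an environment, and asks for the label at this address only when the box becomes the current closure.

Suppose that it asks about an occurrence of $z$, and consider the first time this happens. The steps made so far are also steps of the machine on the open term $\rho_d$, and they show that $T\,\rho_d\,f\succ z\,\ov v$. This contradicts Lemma \ref{head}, since $T\,\rho_d\,f\eqb T\,d\,f\succ f\,M\,\ov u$.

So, by Lemma \ref{skel}, the algorithm reaches a state $\ff\star c'\cdot S'$ with $\sk(c')\eqb d$. It computes $\sk(c')$, which needs no further question, and returns the number of $e=\sk(c')[I/z]$.
\end{proof}

\section{Construction of the quotation operator}

In this section $T$ is a weak storage operator for $D$, and $d\in D$. All the closed terms that we define are obtained effectively from $T$ alone.

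\subsection{Descriptions}

We identify labels with integers, and we put $\node(\ell,G_1,G_2)=\la y.\,y\,\un\ell\,G_1\,G_2$ with $y$ new. The relation ``$G$ \emph{describes} $\rho$'' is defined by induction on $\rho$:
\begin{itemize}
\item[] -- Every term describes $z$.
\item[] -- If $\rho\neq z$, then $G$ describes $\rho$ when $G\eqb\node(\ell,G_1,G_2)$, where $\ell$ is the label of the root of $\rho$, and $G_i$ describes the $i$-th immediate subterm of $\rho$ if there is one.
\end{itemize}
If $G$ describes $\rho$, then so do $\sigma(G)$ and every term $\beta$-equivalent to $G$.

\begin{lemma}\label{dec}
There is a closed term $\Dec$ such that, if $G$ describes $\rho_d$, then $\Dec\,G\eqb\quo e$ for a closed term $e\eqb d$.
\end{lemma}

\begin{proof}
Let $\pi_i=\la x_0\la x_1\la x_2.x_i$. Suppose that the node of $\rho_d$ at the address $i_1\dots i_r$ has the label $\ell$ and is not an occurrence of $z$. Then $G\,\pi_{i_1}\dots\pi_{i_r}\,\pi_0\eqb\un\ell$. By Lemma \ref{kleene}, one closed term computes $\un\ell$ from $G$ and the number of the address.

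The algorithm of Lemma \ref{oracle} is given by a partial recursive function, which maps the list of the answers already received to the next question or to the result. The term $\Dec$ is the loop, defined by a fixed point, which applies this function and answers each question as above.
\end{proof}

With each variable $x$ of $T_0$ we associate a new variable $\widehat x$. For a subterm $v$ of $T_0$ and a set $B$ of variables, we define a term $\kappa_B(v)$ by
\[
\begin{array}{l}
\kappa_B(x)=\node(x,I,I)\ \text{ if }x\in B,\qquad \kappa_B(x)=\widehat x\ \text{ if }x\notin B,\\
\kappa_B(\la x.u)=\node(\la x,\kappa_{B\cup\{x\}}(u),I),\\
\kappa_B(u\,u')=\node(@,\kappa_B(u),\kappa_B(u')).
\end{array}
\]
We put $\widehat v=\kappa_\emptyset(v)$.

\begin{lemma}\label{hat}
If $G_x$ describes $\sk(\eps(x))$ for each free variable $x$ of $v$, then $\widehat v[G_x/\widehat x]$ describes $\sk(\langle v,\eps\rangle)$.
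\end{lemma}

\begin{proof}
By induction on $v$ we see that, for every $B$, the term $\kappa_B(v)[G_x/\widehat x]$ describes the term obtained from $v$ by replacing each free $x\notin B$ by $\sk(\eps(x))$.
\end{proof}

\subsection{Passing descriptions through the stack}

For $L\geq1$, we put
\[
\begin{array}{l}
p_L=\la a\la x\la x'\la y_1\dots\la y_L.\ a\,x\,y_1\dots y_{L-1}\,x',\\
q_L=\la a\la x\la y_1\dots\la y_L.\ a\,x\,y_L\,y_1\dots y_L.
\end{array}
\]
The term $p_L$ pushes $x$ and writes $x'$ over the term which lies $L$ places below it. The term $q_L$ pops $x$ and takes a copy of the term which lies $L$ places below it. We translate the subterms of $T_0$ by
\[
x^L=x,\qquad (u\,v)^L=p_L\,u^L\,v^L\,(w\,\widehat v),\qquad (\la x.u)^L=q_L\,(\la x\la\widehat x.u^L),
\]
and we define the closed term
\[
R_L=\la\nu\la w\la f.\ \big(T_0^L[q_Lf/f,\ I/\widehat\nu,\ I/\widehat f]\big)\ I^{(L)}.
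\]
The datum is not translated.

\begin{theo}\label{simul}
For each $L\geq1$, one of the following holds:\\
(i) $R_L\,d\,w\,f\succ w\,Y\,\ov u$ for some $Y$ and $\ov u$.\\
(ii) $R_L\,d\,w\,f\succ f\,X\,G\,\ov u$ for some $X$, $G$ and $\ov u$ such that $G[I/w]$ describes $\rho_d$.\\
If $L$ is large enough, then (ii) holds.
\end{theo}

\begin{proof}
We define inductively when a term \emph{implements} a closure.
\begin{itemize}
\item[] (a) A term $w\,Y$ implements every closure.
\item[] (b) $q_Lf$ implements $\ff$.
\item[] (c) $u[X_x/x]$ implements $[u,\eps]$ if $X_x$ implements $\eps(x)$ for each $x$ free in $u$.
\item[] (d) $u^L[X_x/x,G_x/\widehat x]$ implements $\langle u,\eps\rangle$ if, for each $x$ free in $u$, the term $X_x$ implements $\eps(x)$ and $G_x[I/w]$ describes $\sk(\eps(x))$.
\end{itemize}
A sequence $X_0,X_1,\dots,X_{h+L}$ implements the state $c_0\star c_1\cdots c_h$ if
\begin{itemize}
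\item[] -- $X_i$ implements $c_i$ for $0\leq i\leq h$, and
\item[] -- $X_{i+L}[I/w]$ describes $\sk(c_i)$ for $1\leq i\leq h$.
\end{itemize}
Its term is $X_0X_1\dots X_{h+L}$. Three steps take $R_L\,d\,w\,f$ to the term of a sequence which implements the initial state. Indeed, $d$ implements $[d,\emptyset]$, and $I$ describes $z$.

Suppose that $X_0,\dots,X_{h+L}$ implements a state of the run on $d$. If $X_0$ implements $c_0$ by (a), we have (i). Otherwise, if the state is not final, we show that the term reduces by $\succ$ to the term of a sequence which implements the next state. We write $\sigma$ for the substitution in (c) or (d).
\begin{itemize}
\item[] -- If $c_0=(x,\eps)$, then $X_0=X_x$ implements $\eps(x)$, and the sequence is unchanged.

\item[] -- If $c_0=[u\,v,\eps]$, the new sequence is $\sigma(u),\sigma(v),X_1,\dots,X_{h+L}$. It has the same term. The skeleton of the new box is $z$, which every term describes.

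\item[] -- If $c_0=[\la x.u,\eps]$, then $h\geq1$ since the state is not final. One step gives the sequence $\sigma'(u),X_2,\dots,X_{h+L}$, where $\sigma'$ is $\sigma$ with $x$ sent to $X_1$.

\item[] -- If $c_0=\langle u\,v,\eps\rangle$, then $X_0=p_L\,\sigma(u^L)\,\sigma(v^L)\,(w\,\sigma(\widehat v))$. The reduction of $p_L$ gives the sequence
\[
\sigma(u^L),\ \sigma(v^L),\ X_1,\dots,X_{L-1},\ w\,\sigma(\widehat v),\ X_{L+1},\dots,X_{h+L}.
\]
The term $w\,\sigma(\widehat v)$ lies $L$ places after $\sigma(v^L)$. By Lemma \ref{hat}, it describes $\sk(\langle v,\eps\rangle)$ once $w$ is replaced by $I$. Only $X_L$ has been lost. The descriptions of $c_1,\dots,c_h$ have indices greater than $L$, so they are kept. If $L\leq h$, then $c_L$ is now implemented by $w\,\sigma(\widehat v)$, thanks to (a).

\item[] -- If $c_0=\langle\la x.u,\eps\rangle$, then $h\geq1$. The reduction of $q_L$ and two more steps give the sequence $\sigma'(u^L),X_2,\dots,X_{h+L}$, where $\sigma'$ is $\sigma$ with $x$ sent to $X_1$ and $\widehat x$ sent to $X_{L+1}$. Its first term implements $\langle u,\eps[x:=c_1]\rangle$ by (d).
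\end{itemize}
In every case, each closure which stays on the stack keeps its description $L$ places below it.

By Lemma \ref{skel}, the run ends in a state $\ff\star c_1\cdots c_h$ with $h\geq1$ and $\sk(c_1)=\rho_d$. If (i) has not been obtained, then $X_0=q_Lf$ in this state, and the term reduces to $f\,X_1\,X_{L+1}\,X_2\dots X_{h+L}$. This is (ii).

Finally, let $L$ be greater than the length of every stack of the run. Then the case $L\leq h$ never occurs, clause (a) is never used, and we obtain (ii).
\end{proof}

\subsection{Searching for a suitable depth}

We cannot test whether $L$ exceeds the lengths of the stacks. But we only need (ii), and the variable $w$ tells us when (ii) fails.

\begin{lemma}\label{search}
There is a closed term $H$ such that, for each $d\in D$, we have $H\,d\,g\eqb g\,\quo e\,\ov u$ for a closed term $e\eqb d$ and a sequence $\ov u$.
\end{lemma}

\begin{proof}
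By Lemma \ref{kleene}, there is a closed term $R$ such that $R\,\un L\eqb R_L$ for all $L\geq1$. By a fixed point we define a closed term $J$ such that
\[
\begin{gathered}
J\,l\,\nu\,g\ \eqb\ R\,l\,\nu\ \big(\la y.\,J\,(\un s\,l)\,\nu\,g\big)\ \big(\la x\la x'.\,R\,l\,\nu\,I\,F\big),\\
\text{where}\quad F=\la x\la x'.\,g\,(\Dec\,x').
\end{gathered}
\]
We apply Theorem \ref{simul}, substituting for $w$ and $f$ the last two arguments of $R$.
\begin{itemize}
\item[] -- If (i) holds for $L$, then $J\,\un L\,d\,g\eqb J\,\un{L+1}\,d\,g\,\ov v$ for some $\ov v$.
\item[] -- If (ii) holds for $L$, then $J\,\un L\,d\,g\eqb R_L\,d\,I\,F\,\ov v$ for some $\ov v$. We use (ii) a second time, with $I$ for $w$ and $F$ for $f$. This gives
\[
J\,\un L\,d\,g\ \eqb\ g\,(\Dec\,G')\,\ov v',\qquad\text{where }G'=G[I/w][F/f].
\]
The term $G'$ describes $\rho_d$. So, by Lemma \ref{dec}, $\Dec\,G'\eqb\quo e$ for a closed term $e\eqb d$.
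\end{itemize}
Since (ii) holds for some $L$, the term $H=J\,\un1$ has the required property.
\end{proof}

\subsection{Cleaning the stack}

The length of $\ov u$ is not known during the search. It can be computed afterwards from the result.

\begin{lemma}\label{clean}
If $H$ is as in Lemma \ref{search}, then $D$ has a quotation operator.
\end{lemma}

\begin{proof}
For a closed term $t$, put $\varphi(\#t)=k$ if $H\,t\,g\succ g\,v_0\,v_1\dots v_k$. The function $\varphi$ is partial recursive. Let $\Phi$ represent it, and let
\[
Q=\la\nu.\ H\,\nu\,(\la m.\,\Phi\,m\,m\,K).
\]
Let $d\in D$ and $H\,d\,g\eqb g\,\quo e\,u_1\dots u_k$. Since $e\eqb d$, we also have $H\,e\,g\eqb g\,\quo e\,u_1\dots u_k$. So $\varphi(\#e)=k$ by Lemma \ref{head}. Therefore
\[
Q\,d\ \eqb\ \un k\,\quo e\,K\,u'_1\dots u'_k\ \eqb\ (K^k\quo e)\,u'_1\dots u'_k\ \eqb\ \quo e,
\]
where $u'_i$ is a substitution instance of $u_i$.
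\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Numeral systems}

\subsection{Tronci's conjecture}

We use the definitions of \cite{Ntronci}.
\begin{itemize}
\item A \emph{numeral system} is a sequence $d_0,d_1,\dots$ of distinct closed normal terms with a successor and a zero test. These are closed terms $S$ and $Z$ such that $S\,d_n\eqb d_{n+1}$, $Z\,d_0\eqb\la x\la y.x$ and $Z\,d_{n+1}\eqb\la x\la y.y$.
\item It is \emph{adequate} if it also has a predecessor, that is, a closed term $P$ such that $P\,d_{n+1}\eqb d_n$.
\end{itemize}

\begin{theo}\label{known} (see \cite{Bar} and \cite{Ntronci})\\
1) A numeral system is adequate if and only if it represents all total recursive functions.\\
2) Every adequate numeral system has a proper storage operator.
\end{theo}

Tronci's conjecture is the converse of 2). We obtain it without using the zero test or the normality of the numerals.

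\begin{theo}\label{numerals}
Let $d_0,d_1,\dots$ be closed terms, pairwise not $\beta$-equivalent, with a successor $S$. If $\{d_n: n\geq0\}$ has a weak storage operator, then there is a closed term $N$ such that $N\,d_n\eqb\un n$ for all $n$. Consequently the sequence has a zero test and a predecessor, and it represents all total recursive functions.
\end{theo}

\begin{proof}
Let $Q$ be given by Theorem \ref{main}. Put $\varphi(\#e)=n$ if $e\eqb S^nd_0$. There is at most one such $n$, and $\eqb$ is recursively enumerable, so $\varphi$ is partial recursive. If $\Phi$ represents $\varphi$, we take $N=\la\nu.\Phi(Q\,\nu)$.

In the other direction, $\un n\,d_0\,S\eqb d_n$. So every test and every function defined on the Church integers can be carried over to the $d_n$.
\end{proof}

\begin{corollary}\label{tronci}
A numeral system of the pure $\la$-calculus is adequate if and only if it has a storage operator.
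\end{corollary}

\begin{proof}
We use Theorems \ref{main}, \ref{known} and \ref{numerals}.
\end{proof}

\begin{remark}
Nour made a second conjecture on numeral systems (see \cite{Nconj}). It says that no two unary recursive functions are enough to ensure that a sequence $(d_n)$ of distinct closed $\beta\eta$-normal terms which represents them represents all total recursive functions. This one is false, for a simple reason independent of Theorem \ref{main}.

Take the successor and the characteristic function of the squares. B\"ohm's theorem separates $d_0$ from $d_1$, so a term decides from $d_n$ whether $n$ is a square. By iterating the successor, a term finds the least $i\geq0$ and the least $j>i$ such that $n+i$ and $n+j$ are squares. Then $n=((j-i-1)/2)^2-i$. This gives a term $N$ as in Theorem \ref{numerals}.
\end{remark}

\subsection{The equality test}

An \emph{equality test} (or Church's $\delta$) for $D$ is a closed term $\delta$ such that, for $d,d'\in D$, the term $\delta\,d\,d'$ is $\beta$-equivalent to $\la x\la y.x$ if $d\eqb d'$, and to $\la x\la y.y$ otherwise.

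\begin{theo}
Every set of closed terms which has a storage operator has an equality test. For recursively enumerable sets the converse also holds.
\end{theo}

\begin{proof}
Let $Q$ be a quotation operator for $D$. The integers $Q\,d$ and $Q\,d'$ are equal if and only if $d\eqb d'$. So $\delta$ only has to compare them.

Conversely, let $t_0,t_1,\dots$ be a recursive enumeration of a nonempty set $D$ with an equality test $\delta$. By Lemma \ref{kleene} and a fixed point, a term finds from $d\in D$ the least $i$ such that $\delta\,d\,t_i\eqb\la x\la y.x$, and returns $\quo{t_i}$. This is a quotation operator, and we apply Theorem \ref{main}.
\end{proof}

The existence of an equality test is one of the equivalent forms of B\"ohm's theorem given in \cite{SB} for infinite recursively enumerable sets closed under $\beta$-conversion. The existence of a storage operator can now be added to that list.

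\section{Storage operators and control operators}

We consider two extensions of the pure $\la$-calculus, each with one constant and one more rule of head reduction.
\begin{itemize}
\item The $\la C$-calculus (see \cite{K94}) has the rule $C\,t\,\ov u\to t\,(\la x.x\,\ov u)$, with $x$ new. Its head reduction is written $\succ_C$.
\item The $\la\Ab$-calculus has the rule $\Ab\,t\,\ov u\to t$. In the $\la C$-calculus the term $\la x.C(\la y.x)$ behaves in this way, and we also denote it by $\Ab$. By Theorem 7.1 of \cite{Nmixed}, so does every term of type $\forall X_C\{\perp\to X_C\}$ in mixed logic.
\end{itemize}
A storage operator in one of these calculi, for a set $D$ of closed pure terms, is defined as in Section 3 with the new head reduction. The terms $T$ and $\tau$ and the substitution $\sigma$ may contain the constant, while $\theta$ is pure. The constant is inert for $\eqb$.

\subsection{The abort operator}

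\begin{theo}\label{abort}
If $D$ has a storage operator in the $\la\Ab$-calculus, then it has one in the pure $\la$-calculus.
\end{theo}

\begin{proof}
Write $t'$ for the result of replacing $\Ab$ by $I$ in $t$. If $t$ reduces to $t_1$ by one head step of the $\la\Ab$-calculus, then for each $\ov u$ there is $\ov v$ such that $t'\,\ov u\succ t_1'\,\ov v$. Indeed, the arguments that $\Ab$ would have erased simply stay in place.

So, if $T\,\theta\,f$ reduces to $f\,\sigma(\tau)$, then $T'\,\theta\,f\succ f\,\sigma'(\tau')\,\ov v$ for some $\ov v$, and $\tau'\eqb d$. As in the proof of $2\Rightarrow3$, the term $T'$ is a weak storage operator for $D$. We conclude by Theorem \ref{main}.
\end{proof}

\subsection{The operator $C$}

For $n\geq1$, we put
\[
\begin{array}{lcl}
P_n&=&\la k\la z_1\dots\la z_{n^2}.\ k\,\un n,\\
V_n&=&\la y\la z_1\dots\la z_{n^2}.\ y\,P_n^{(n)},\\
U_n[a]&=&\la y.\ a\,V_n\,P_n^{(n^2)},\\
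d_n&=&\la a.\ a\,U_n[a]\,P_n^{(n)}.
\end{array}
\]
The terms $d_n$ are closed, normal and distinct. To get $\un n$ out of $P_n$, one needs $n^2$ arguments. The term $d_n$ supplies them at its second call of $a$, and $V_n$ takes them away. With $C$ we can return to the stack of the second call after it has been consumed. We shall see that a pure term cannot.

\begin{theo}\label{control}
The set $D_0=\{d_n:n\geq1\}$ has a storage operator in the $\la C$-calculus, and has none in the pure $\la$-calculus or in the $\la\Ab$-calculus.
\end{theo}

\begin{lemma}\label{withC}
$D_0$ has a storage operator in the $\la C$-calculus.
\end{lemma}

\begin{proof}
Let $\Delta$ be a closed term such that $\Delta\,\un n\eqb d_n$ for $n\geq1$. We put $T=\la\nu\la f.\,\nu\,B$, where
\[
\begin{array}{lcl}
B&=&\la u.\ C\,(\la k.\,k\,(u\,W)),\\
W&=&\la p.\ \Ab\,(k\,(p\,F)),\\
F&=&\la m.\ \Ab\,\big(T_N\,m\,(\la m'.f(\Delta\,m'))\big).
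\end{array}
\]
For a sequence $S$, let $W_S=W[\la x.x\,S/k]$. We have
\[
B\,u\,S\succ_C u\,W_S\,S\qquad\text{and}\qquad W_S\,p\,S'\succ_C p\,F\,S.
\]
Let $\theta\eqb d_n$. Below, $U'$, $V'$, $P'$ and $m'$ denote substitution instances of pure terms $\beta$-equivalent to $U_n[a]$, $V_n$, $P_n$ and $\un n$ respectively, with $B$ substituted for $a$. The sequences $S_1$ and $S_3$ consist of $n$ terms of the kind $P'$, and $S_2$ of $n^2$ such terms. Lemma \ref{head} gives
\[
\begin{array}{l}
T\,\theta\,f\ \succ_C\ B\,U'\,S_1\ \succ_C\ U'\,W_{S_1}\,S_1\ \succ_C\ B\,V'\,S_2\,S_1\ \succ_C\ V'\,W_{S_2S_1}\,S_2\,S_1\\
\phantom{T\,\theta\,f}\ \succ_C\ W_{S_2S_1}\,S_3\,S_1\ \succ_C\ P'\,F\,S_2\,S_1\ \succ_C\ F\,m'\,S_1.
\end{array}
\]
By Lemma \ref{church}, the last term reduces to $f\,(\Delta\,(\un s^n\un0))$.
\end{proof}

To show that $C$ is needed, we execute a pure program on all the $d_n$ at once, forgetting what lies under the copies of $P_n$.

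\begin{itemize}
\item \emph{Symbolic terms} are built like $\la$-terms from variables, three constants $\sd$, $\sV$, $\sP$, and expressions $\sU(A)$. Here $A$ is a symbolic term, and no variable of $A$ is bound outside $\sU(A)$.
\item They are reduced by the following steps.
\[
\begin{array}{llcll}
(\beta) & (\la x.t)\,u\,\ov u &\to& t[u/x]\,\ov u\\
(\sd) & \sd\,A\,\ov u &\to& A\,\sU(A)\\
(\sU) & \sU(A)\,u\,\ov u &\to& A\,\sV\\
(\sV) & \sV\,u\,\ov u &\to& u\\
\text{(pad)} & X &\to& X\,\sP & \text{if $X$ is an abstraction, $\sd$, $\sU(A)$ or $\sV$.}
\end{array}
\]
\item At most one step applies to a term. None applies exactly when the head of the term is a variable or $\sP$. A sequence of steps is called a \emph{path}, and it is \emph{complete} if it ends with such a term. Steps are preserved by substitution for free variables.
\end{itemize}

\begin{lemma}\label{balance}
Let $X_0\to\dots\to X_m$ be a complete path in which each $\sU$-step is applied to a copy of an expression created by a $\sd$-step of the path. Then the path has at most as many $\sU$-steps as $\sV$-steps.
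\end{lemma}

\begin{proof}
We argue by induction on $m$. Let $X_t\to X_{t+1}=A\,\sV$ be a $\sU$-step. It is applied to a copy of the expression created by a step $X_s\to X_{s+1}=A\,\sU(A)$, with $s<t$.

Let $x$ be a new variable. As long as $x$ does not come to the head, the path from $X_{s+1}$ is the path from $A\,x$ with $\sU(A)$ substituted for $x$. The copies of the created expression correspond to the occurrences of $x$. One of these copies is at the head of $X_t$. So there is a complete path $\gamma$, of length less than $m$, from $A\,x$ to a term with head $x$.

The variable $x$ occurs in every term of $\gamma$. A $\sU$-step keeps only the contents of the expression to which it is applied, so in $\gamma$ this expression contains $x$. It is therefore not a copy of an expression of $A$, and it was created in $\gamma$. By the induction hypothesis, $\gamma$ has at most as many $\sU$-steps as $\sV$-steps.

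Now substitute $\sV$ for $x$ in $\gamma$. We obtain the steps which follow $X_{t+1}$. They lead to a term with head $\sV$, and so they are followed by a $\sV$-step, possibly after a pad. Thus every $\sU$-step begins a segment of the path which has at most as many $\sU$-steps as $\sV$-steps. We take the segment of the first $\sU$-step, then that of the first $\sU$-step after this segment, and so on. These segments are disjoint and contain all the $\sU$-steps.
\end{proof}

\begin{lemma}\label{parity}
There is no closed pure term $R$ such that $R\,d_n\,f\,g\eqb f$ for all even $n\geq1$ and $R\,d_n\,f\,g\eqb g$ for all odd $n$.
\end{lemma}

\begin{proof}
Suppose that there is one. By Lemma \ref{head}, the reduction $\succ$ of $R\,d_n\,f\,g$ is finite and meets no abstraction. Let $X_0\to X_1\to\dots$ be the maximal path from $X_0=R\,\sd\,f\,g$.

An \emph{$n$-instance} of a symbolic term is obtained by the following replacements, made without capture of variables: $\sd$ by $d_n$, $\sV$ by $V_n$, $\sU(A)$ by $U_n[A']$ where $A'$ is an $n$-instance of $A$, and each occurrence of $\sP$ by an arbitrary term.

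For each $n$ we follow the path, and find an $n$-instance $X'_t$ of $X_t$ and a sequence $S_t$ such that $R\,d_n\,f\,g\succ X'_t\,S_t$. The sequence $S_0$ is empty.
\begin{itemize}
\item[] -- A $\beta$-step gives one step of $\succ$, and leaves the sequence unchanged.
\item[] -- A $\sd$-step (resp. a $\sU$-step) gives one step of $\succ$. The instances of the forgotten arguments $\ov u$ are put in front of $S_t$, and then $n$ (resp. $n^2$) copies of $P_n$ are put in front of these.
\item[] -- A $\sV$-step gives $n^2+1$ steps of $\succ$. The instances of $\ov u$ are put in front of $S_t$, the first $n^2$ terms are removed, and $n$ copies of $P_n$ are put in front. There are enough terms to remove, since no abstraction is met.
\item[] -- For a pad, $X'_t$ is an abstraction, so $S_t$ is not empty. Its first term is removed and becomes the instance of the new $\sP$.
\end{itemize}
Two pads are never consecutive, so the path is finite. Let $m$ be its length, and let $n>m$.

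No pad occurs before the first $\sd$-step, because the sequence is empty until then. After each $\sd$-step, $\sU$-step or $\sV$-step, the sequence begins with at least $n$ copies of $P_n$. So every occurrence of $\sP$ is instantiated by $P_n$. There are two cases.
\begin{itemize}
\item[] -- The head of $X_m$ is $f$ or $g$. Then $R\,d_n\,f\,g$ has the same head variable for all $n>m$. This is a contradiction.
\item[] -- The head of $X_m$ is $\sP$. Then the head of $X'_m\,S_m$ is $P_n$. Let $i$ and $j$ be the numbers of $\sU$-steps and $\sV$-steps. The number of arguments of this $P_n$ is at most $(i-j)n^2+mn+c$, where $c$ does not depend on $n$. Since $X_0$ contains no expression $\sU(A)$, Lemma \ref{balance} gives $i\leq j$. So for large $n$ there are at most $n^2$ arguments, and the reduction reaches an abstraction. This is again a contradiction.
\end{itemize}
\end{proof}

\par\noindent{\bf Proof of Theorem \ref{control}}\ The first part is Lemma \ref{withC}. Suppose that $D_0$ has a storage operator in the pure $\la$-calculus or in the $\la\Ab$-calculus. By Theorems \ref{abort} and \ref{main}, there is a pure term $Q$ such that $Q\,d_n\eqb\quo{d_n}$. The parity of $n$ is computable from $\#d_n$, so we obtain a term $R$ which contradicts Lemma \ref{parity}. \hfill$\Box$\par\medskip

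\begin{remark}
Theorem \ref{control} shows that a storage operator which uses $C$ need not yield a pure quotation operator. We do not know whether it always yields a quotation operator in the $\la C$-calculus.
\end{remark}

\end{document}
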